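# MEASURABLE INVARIANCE OF THE ORIENTATION GROUP OF A SUBSTITUTION TILING SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract**

The relative orientations of the tiles in a substitution tiling generate a countable group of rotations. This group is known to be preserved by topological conjugacies, and by measurable conjugacies that respect the hierarchy, under extra assumptions on the substitution. We prove that it is preserved by every measurable conjugacy, for all primitive polyhedral substitutions of finite local complexity, in every dimension. If a conjugacy commutes only with translations, it still preserves the part of the group lying in the identity component of its closure. When the group is infinite, the stretching factor is also a measurable invariant, up to powers. We apply this to classify the generalized pinwheel systems.

2020 AMS Classification: 37B52, 37A35, 52C23

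## 1. Introduction, Definitions and Statement of Results

Radin and Sadun [RaS] attached to a substitution tiling $x$ of $\mathbb R^m$ the subgroup $\mathcal O(x)$ of $SO(m)$ generated by the relative orientations of its tiles. They showed that its conjugacy class is preserved by measurable isomorphisms which commute with the Euclidean group and also respect the local contracting directions of the substitutions. Holton, Radin and Sadun [HRS] later proved invariance under topological conjugacy. Both results assume that the substitution is invertible and that each tile recurs, parallel to itself, in one of its supertiles. Without the latter assumption, [RaS] obtains a weaker invariant.

Our goal is to show that $\mathcal O(x)$ is an invariant in the ordinary sense of ergodic theory. We assume neither continuity nor compatibility with the hierarchies, and we drop both assumptions on the substitution. We then determine how much of the group is seen by the translations alone.

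An example shows what is at stake. The $(p,q)$-pinwheel tilings are made of right triangles with legs $p$ and $q$, the case $(1,2)$ being the pinwheel of [Ra1]. Their group is generated by the rotations through $\pi/2$ and $2\arctan(p/q)$. All these groups are dense in $SO(2)$, and in all these tilings the orientations are uniformly distributed. The $(3,4)$ group even has index 2 in the $(1,2)$ group. We must therefore recover a dense subgroup exactly, from a map about which we have only approximate information.

**Substitution Tiling Systems**

Let $G_E$ be the connected Euclidean group of $\mathbb R^m$, $m\ge2$. Write $\operatorname{rot}g$ for the rotational part of $g\in G_E$, and $g^\lambda$ for the conjugate of $g$ by the stretching $p\mapsto\lambda p$. Let $\mathcal A$ be a finite set of polyhedra, the "prototiles". A tile is a pair $(a,g)\in\mathcal A\times G_E$, written $ga$. It has "type" $a$ and "orientation" $\operatorname{rot}g$. Thus a polyhedron with rotational symmetry is regarded as marked.

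A substitution $\phi$ with stretching factor $\lambda>1$ is a decomposition of each $\lambda a$ into tiles $g_ea_e$, extended by $\phi(ga)=g^\lambda\phi(a)$. Congruent copies of $\phi^n(a)$ are "supertiles" of level $n$ and type $a$. We assume only:

i) for some $n$, every supertile of level $n$ contains tiles of all types;

ii) up to $G_E$, the supertiles contain only finitely many patches of diameter less than any given bound.

Condition ii) holds when tiles meet face to face, as in [RaS].

**Definition.** The "substitution tiling system" $X$ consists of the tilings whose finite patches all occur in supertiles. For $x\in X$, $\mathcal O(x)$ is the group generated by the rotations $\operatorname{rot}(g'g^{-1})$, where $ga,g'a\in x$ have a given type $a$. We write $\mathcal O^0(x)$ for the intersection of $\mathcal O(x)$ with the identity component of its closure.

Lemma 2 shows that $\mathcal O(x)$ does not depend on $a$, and that its conjugacy class does not depend on $x$. The subgroup $\mathcal O^0(x)$ has finite index. It equals $\mathcal O(x)$ when, for instance, $\mathcal O(x)$ is dense in $SO(m)$. The space $X$ is compact in the usual topology, in which tilings are close if they agree on a large ball after a small motion.

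**Definition.** Let $X,Y$ be substitution tiling systems, and let $\mu$ be an ergodic translation invariant probability measure on $X$. A "translational factor map" is a Borel map $\tau$ into $Y$, defined on a translation invariant set of full measure in $X$, which commutes with translations. It is "Euclidean" if its domain is $G_E$-invariant and it commutes with $G_E$. In either case it is an "isomorphism" if it is one-to-one.

Maps that are equivariant only almost everywhere can be put in this form by a change on a null set [Zim, Proposition B.5]. The isomorphisms of [RaS] and the conjugacies of [HRS] are Euclidean isomorphisms.

**Theorem 1.** If $\tau$ is a Euclidean factor map, then $\mathcal O(x)\subset\mathcal O(\tau x)$ for almost every $x$. If $\tau$ is a Euclidean isomorphism, then $\mathcal O(x)=\mathcal O(\tau x)$ for almost every $x$.

**Theorem 2.** If $\tau$ is a translational isomorphism, then $\mathcal O^0(x)=\mathcal O^0(\tau x)$ for almost every $x$. If $\tau$ is a translational factor map and the groups $\mathcal O^0(y)$, $y\in Y$, fix no nonzero vector, then $\mathcal O^0(x)\subset\mathcal O^0(\tau x)$ for almost every $x$.

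**Theorem 3.** If there is a translational factor map from $X$ to $Y$ and the groups $\mathcal O(y)$, $y\in Y$, are infinite, then the stretching factors satisfy $\lambda_X^k=\lambda_Y^l$ for some positive integers $k,l$.

Examples in §7 show that $\mathcal O^0$ cannot be replaced by $\mathcal O$ in Theorem 2, and that Theorem 3 fails for finite groups. For topological versions of Theorem 3 see [HRS, CoD], and for a related homeomorphism invariant see [ORS]. The closest measurable rigidity results we know concern substitutions of constant length or shape [HoP, Cab], where infinite rotation groups do not arise.

The main step is Theorem 4 in §2. It says, roughly, that the orientation of a tile of $\tau x$ relative to the tile of $x$ at the same place takes only countably many values. After preparations in §3, we prove this for the semisimple part of the closure of the group in §4, and for the abelian part in §5. Theorems 1 and 2 are deduced in §6.

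## 2. The Group of Relative Orientations

We write $B(p,r)$ for an open ball, and $B_r=B(0,r)$. We say "$x=y$ on $U$" if the same tiles of $x$ and $y$ meet $U$. The orientation of a tile of $x$ containing the origin is $\alpha(x)$. Positive constants $c,C$ may change from line to line.

The map $\phi:X\to X$ is onto, since its image is compact and dense. So each $x$ has a hierarchy $(x_n)_{n\in\mathbb Z}$ with $x_0=x$ and $\phi x_{n+1}=x_n$. We choose one arbitrarily. The choice need not be unique or measurable, which is why we never need $\phi$ to be invertible.

Form a graph on $\mathcal A$ with an arrow $e:a\to a_e$, labelled $u_e=\operatorname{rot}g_e$, for each tile of $\phi(a)$. The tiles of $\phi^n(a)$ correspond to the paths of length $n$ from $a$. The orientation of such a tile is the "label" of its path, the product of the labels of the arrows.

**Lemma 1.** a) Some loop has label 1.

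b) For each $a$ there are $m$ independent directions with the following property. For every $N$, all large $n$, and each of these directions, $\phi^n(a)$ contains $N$ tiles which are translates of one another in that direction.

*Proof.* We use flags, as in Hadwiger's invariants. Call a function "polyhedral" if it has compact support and is constant on the cells of a finite arrangement of hyperplanes. Its jump across a cooriented hyperplane is a polyhedral function on that hyperplane, and depends linearly on the function. An "edge" of a polyhedron is a flag $\mathbb R^m\supset F_{m-1}\supset\dots\supset F_1$ of affine subspaces, each cooriented in the preceding one, along which the iterated jump of the indicator function is nonzero. A tile has finitely many edges.

Let $\ell$ be a nonconstant affine function on a space of dimension at least 2. A nonzero polyhedral function is not a function of $\ell$ alone, so it jumps across some hyperplane on which $\ell$ is nonconstant. By induction, the directions of the lines $F_1$ in the edges of $a$ span $\mathbb R^m$.

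By linearity, each edge of $\lambda^na$ is an edge of at least $c\lambda^n$ tiles of $\phi^n(a)$. Two such tiles in which it comes from the same edge of the same prototile differ by a translation along $F_1$. This gives b).

Taking $n=1$ and choosing one such tile, we get a map from the finite set of pairs (prototile, edge) to itself. A cycle of this map gives a loop whose label fixes the $m-1$ normals of a flag, and hence is 1. ∎

Replace $\phi$ by a power and rotate the prototiles, so that some type $o$ has an arrow to itself with label 1, and a path with label 1 to every other type. We call this "normal form". Passing to a further power, we assume $\lambda\ge2$.

Let $S_n$ be the set of labels of loops of length $n$ at $o$. These sets increase, and their union $S$ is a semigroup. Let $\mathcal O$ be the group generated by all the $u_e$, and let $K$ be its closure. The label of any path ending at $o$ lies in $S$, so $S$ generates $\mathcal O$. A closed subsemigroup of a compact group is a group, so $S$ is dense in $K$.

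**Lemma 2.** a) All tiles of all the $x_n$ have orientations in $\alpha(x)\mathcal O$, and $\mathcal O(x)=\alpha(x)\mathcal O\alpha(x)^{-1}$.

b) The set $X_0=\{x:\alpha(x)\in K\}$ carries a unique translation invariant probability measure. This measure is $K$-invariant, and under it $\alpha(x)$ is Haar distributed on $K$.

*Proof.* a) Any two tiles occur together in a supertile. This gives the first statement and one inclusion. Conversely, $x$ contains supertiles of type $o$ of every level. One of high level and orientation $\alpha'$ contains tiles of any given type in all the orientations $\alpha'u$, $u\in S_n$. Since $1\in S_n$, and $S_n$ generates $\mathcal O$ for large $n$, the other inclusion follows.

b) This is the usual argument; compare [Ra2]. The type and orientation of the tile at a random point of $\phi^n(a)$ evolve as a Markov chain, in which $e:a\to a_e$ has probability $p_e=\operatorname{vol}(a_e)/\operatorname{vol}(\lambda a)$.

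For a nontrivial irreducible unitary representation $\varrho$ of $K$, put $Pf(a)=\sum_ep_e\varrho(u_e)f(a_e)$. If $Pf=\zeta f$ with $|\zeta|=1$, strict convexity and i) give $\varrho(u_e)f(a_e)=\zeta f(a)$ for all arrows. Then $\zeta=1$ and $f(o)$ is fixed by $S$, so $f=0$. Thus $P^n\to0$.

By the Peter–Weyl theorem, the law of the chain converges to the product of the stationary law of types with Haar measure. So the averages of a continuous function over supertiles of high level, and hence over large balls, converge uniformly on $X_0$ to a constant. This proves uniqueness, and $K$-invariance follows. ∎

The ergodic translation invariant measures on $X$ are therefore the rotations of this one. Given a factor map $\tau$, we rotate all the prototiles of each system together so that $\mu$ lives on $X_0$ and its image on $Y_0$.

**Refinement.** We can make $K$ connected without changing the translation action on $X_0$. Choose representatives $k\in S$ for $K/K^0$, including 1, and take the rotated copies $ka$ as new prototiles. A tile of type $a$ with orientation in $K^0k$ is regarded as a tile of type $ka$. The new substitution satisfies i) and ii) and is in normal form. Its labels $ku_ek'^{-1}$ are Schreier's generators of $\mathcal O\cap K^0$. So refinement replaces $\mathcal O(x)$ by $\mathcal O^0(x)$, and changes $\alpha(x)$ by a right factor from a finite set.

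We can now state the main step.

**Theorem 4.** Let $\tau$ be a translational factor map. Let $V_+$ be the orthogonal complement of the space fixed by $K_Y^0$, and let $\pi_+$ be the projection onto it. Then $\pi_+\alpha(\tau x)^{-1}\alpha(x)$ takes only countably many values on a set of full measure.

The proof needs an arithmetic fact. The use of a Lipschitz map to obtain it is modelled on an argument of Thurston and Kenyon; see [KeS].

**Lemma 3.** There are an invertible matrix $\Lambda$ and an interior "control point" in each prototile such that:

a) $\Lambda u\Lambda^{-1}$ has algebraic entries for all $u\in\mathcal O$;

b) $\Lambda\alpha(x)^{-1}(q-q')$ has algebraic coordinates for any control points $q,q'$ of a tiling $x$.

*Proof.* The number $\lambda$ is algebraic, since $\lambda^m$ is an eigenvalue of an integer matrix. Call two tiles of a supertile "near" if their distance is at most 1. Near tiles have near or equal parents. By ii), near pairs $ga,\ g\gamma_\nu b$ fall into finitely many classes $\nu$.

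Whenever children $e,e'$ of a pair of class $\nu$ form a pair of class $\nu'$, we have $g_e\gamma_{\nu'}=\gamma_\nu^\lambda g_{e'}$. Also $\gamma_\nu=1$ for a tile paired with itself. This is a finite system of polynomial equations, with real algebraic coefficients, in the motions $g_e,\gamma_\nu$. By the Tarski–Seidenberg principle it has an algebraic solution $g_e',\gamma_\nu'$ arbitrarily close to the given one.

Put $F_e=\lambda^{-1}g_e$ and $F'_e=\lambda^{-1}g'_e$, and extend these to paths by composition. If two paths $\omega,\omega'$ of equal length from $a$ lead to a near pair of class $\nu$, induction gives $(F'_\omega)^{-1}F'_{\omega'}=\gamma'_\nu$. For $p\in a$ put $f_a(p)=\lim F'_\omega(0)$, where $\omega$ runs through nested paths whose subtiles contain $p$. Points at distance at most $\lambda^{-n}$ have images at distance at most $C\lambda^{-n}$. So $f_a$ is well defined and Lipschitz, and
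$$f_aF_e=F'_ef_{a_e}.$$

Magnifying $f_o$ at a point of differentiability, we find that some $f_b$ is a uniform limit of affine maps, hence affine. By i), all the $f_a$ are affine. They are invertible, being close to the identity.

Their linear parts satisfy $\Lambda_au_e=u'_e\Lambda_{a_e}$. By normal form, each $\Lambda_o\Lambda_a^{-1}$ is algebraic. Take $\Lambda=\Lambda_o$; then a) holds. Choose control points whose images under the $f_a$ are algebraic. Then b) follows from $f_oF_\omega=F'_\omega f_b$, for paths $\omega$ from $o$ to $b$. ∎

We use two further standard results.

**Baker's theorem** [Bak, Theorem 3.1]. In a finitely generated multiplicative group of algebraic numbers, an element $z\ne1$ of word length at most $N$, $N\ge2$, satisfies
$$|z-1|\ge N^{-C}.\tag{1}$$

**The ergodic theorem.** For a Borel set $D$ and almost every $x$, the functions $p\mapsto1_D(x-rp)$ tend weakly to $\mu(D)$ as $r\to\infty$. So for any $c$ and $R$, the proportion of $p$ with $x-p\in D$ tends to $\mu(D)$, uniformly over the balls, cubes and supertiles of diameter at least $cr$ in $B_{Rr}$. We call $x$ "generic" if this holds for the countably many sets $D$ under discussion.

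## 3. Local Equivalences of Tilings

In §§3–5 both systems are refined, and $K,\mathcal O,S,\phi,\lambda$ refer to $Y$. Let $V_*$ be the orthogonal complement of the space fixed by $[K,K]$. Then
$$V_+=V_*\oplus\bigoplus_wV_w,$$
where $w$ runs over nontrivial characters of $K$, one from each conjugate pair that occurs. Each $V_w$ has a complex structure in which $k\in K$ acts as the scalar $w(k)$.

It suffices to prove Theorem 4 for each nonzero summand, and Theorem 3 given one such summand. A $K$-invariant subspace meeting a summand trivially is orthogonal to it. For a $K$-invariant subspace $V$ we put $V(y)=\alpha(y)V$.

We will compare tilings in two different ways, which share the following properties.

**Definition.** A "local equivalence" is a family of equivalence relations $\sim_U$ on $Y$, indexed by bounded open sets, such that:

a) $y\sim_Uy'$ if $y=y'$ on $U$, and $\sim_U$ implies $\sim_{U'}$ for $U'\subset U$;

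b) the statements $y\sim_Uy'$, $gy\sim_{gU}gy'$ and $\phi y\sim_{\lambda U}\phi y'$ are equivalent;

c) the sets $\{t:y\sim_Uy'+t\}$ are closed.

A motion $h$ is "$\delta$-small at $p$" if $\|\operatorname{rot}h-1\|\le\delta$ and $|hp-p|\le\delta$. We omit "at $p$" when $p=0$. By ii), for any $\rho,\delta$ we can cover $Y$ by finitely many "$(\rho,\delta)$-cells": sets in which any two tilings agree on $B_\rho$ after a $\delta$-small motion.

Some translate $o'$ of $o$ contains the origin and belongs to $\phi(o')$. If $o'\in y$, the patches of $\phi^ny$ meeting $B_1$ are eventually periodic in $n$, by ii). So, after passing to a power of $\phi$, there is a tiling $y^*\in Y_0$ with $\phi y^*=y^*$. The next lemma uses it to turn motions into translations, a device from [HRS, Proposition 1].

**Lemma 4.** For each $R$ there are $\rho,C$ such that the following holds for all local equivalences and all small $\delta$. If $y\sim_{B_\rho}hy$ with $h$ $\delta$-small, there are affinely independent points $q_0,\dots,q_m$ and rotations $\alpha_j\in\alpha(y)K$ such that
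$$y^*\sim_{B_R}y^*+s_j,\qquad s_j=(\lambda-1)\alpha_j^{-1}(hq_j-q_j),\qquad|s_j|\le C\delta.$$

*Proof.* By i), every sufficiently large ball of $y$ contains a copy of the patch of $y^*$ on $B_{R+3}$. So for $\rho$ large there are copies $g_jB_{R+3}\subset B_\rho$ with affinely independent centers $q_j$.

Put $h'=g_j^{-1}hg_j$. Then $y^*\sim h'y^*$ on $B_{R+1}$. Applying $\phi$ gives $y^*\sim h'y^*+s_j$ there, where $s_j=(\lambda-1)h'(0)$. Translating the first relation gives $h'y^*+s_j\sim y^*+s_j$ on $B_R$. ∎

**Lemma 5.** For each local equivalence there are a $K$-invariant subspace $W$ and $\rho,\delta>0$ such that:

a) $y\sim_Uy+v$ for all $v\in W(y)$ and all $U$;

b) if $y\sim_{B_\rho}h^{\pm1}y$ with $h$ $\delta$-small, then $hq-q\in W(y)$ for all $q$.

*Proof.* For nonempty $U$, let $W(y,U)$ consist of the $v$ such that, for each $U'\Subset U$, we have $y\sim_{U'}y+rv$ for all small real $r$. This is a subspace. It depends only on the tiles meeting $U$, decreases as $U$ increases, and is equivariant under $G_E$ and $\phi$.

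A copy of any $(y,U)$ occurs inside $(\phi^ny',\lambda^nU')$ for large $n$. So all these spaces have the same dimension, and $W(y,U)$ is independent of $U$. Let $W_a$ be the space obtained from the interior of the prototile $a$. Then $W_a=u_eW_{a_e}$ for each arrow. By normal form, all the $W_a$ equal one $K$-invariant space $W$, and $W(y,U)=W(y)$. Composing small translations gives a).

For b), note that the motions satisfying the conclusion form a group. By Lemma 4, it is enough to show that every sufficiently small $s$ with $y^*\sim_{B_1}y^*+s$ lies in $W$. Otherwise, using a), there are such vectors $s_i\to0$, nonzero and orthogonal to $W$, with $s_i/|s_i|\to v$. Taking integer multiples and limits gives $y^*\sim_{B_{1/2}}y^*+rv$ for $|r|<1/4$. Then $v\in W$, a contradiction. ∎

To bound $W$ we use the flat faces of supertiles. Let $v\ne0$ and $u\in S_n$. Follow a generic line parallel to $v$ from a tile of $\phi^n(o)$ of orientation $u$ until it leaves the supertile. It leaves through a tile whose orientation $\alpha$ satisfies
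$$\alpha\nu'=\nu,\qquad\nu\cdot v\ne0,\tag{2}$$
where $\nu,\nu'$ belong to the finite set of unit normals to faces of prototiles.

The last lemma of this section relates the two systems. Fix a summand $V$ of $V_+$, with projection $\pi$, and put
$$\Theta(x,y)=\pi\alpha(y)^{-1}\alpha(x).$$

**Lemma 6.** Given $\rho\ge1$ and $\delta>0$, there are $R,C$ and a finite set $\Sigma$ of linear maps $\mathbb R^m\to V$ with the following property. For $x\in X$, $y\in Y$ and $\kappa\in[1,\lambda_X]$, there are a point $p$, a vector $t$, and a motion $h$ that is $\delta$-small at $p$, such that:

a) $B(p,2\rho)$ and $B(p+t,2\rho)$ lie in $B_R$, and $\kappa x-t=\kappa x$ on $B(p,2\rho)$;

b) $y-t=h^{-1}y$ on $B(p,\rho)$;

c) $\operatorname{dist}(\kappa\Theta(x,y),\Sigma)\le C\sup_{q\in B(p,1)}|\pi\alpha(y)^{-1}(hq-q)|$.

Moreover, if $X=Y$, $V=V_w$ and $\zeta\pi\in\Sigma$ with $\zeta\in\mathbb C$, then $\zeta$ is algebraic.

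*Proof.* Let $N$ exceed the number of $(\rho,\delta)$-cells. By Lemma 1b) and i), for $R$ large, $\kappa x$ contains within $B_R$ rows of $N$ parallel supertiles in $m$ independent directions, each supertile containing a ball of radius $2\rho$. In row $j$ choose the centers $p_j$ and $p_j+t_j$ of two corresponding balls so that $y-p_j$ and $y-p_j-t_j$ lie in one cell. This gives $h_j$ satisfying a) and b).

Write $t_j=\kappa\alpha(x)s_j$. If $q$ is the control point of the tile of $y-t_j$ at $p_j$, then $q+t_j$ and $h_jq$ are control points of $y$. Write their difference as $\alpha(y)s'_j$. Then
$$\kappa\Theta(x,y)s_j-\pi s'_j=\pi\alpha(y)^{-1}(h_jq-q).$$
By ii), there are finitely many possibilities for the basis $(s_j)$ and the vectors $s'_j$. Let $\Sigma$ consist of the resulting maps $s_j\mapsto\pi s'_j$. Then c) holds for the $j$ that maximizes its right side.

For the last statement, let $P$ be the projection of $\mathbb C^m$ onto the $w$-eigenspace of $\mathcal O$. Then $\zeta Ps_j=Ps'_j$, and some $Ps_j$ is nonzero. In the coordinates of Lemma 3, all of $P$, $s_j$ and $s'_j$ are algebraic. ∎

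## 4. The Semisimple Part

Here $V=V_*$, and we compare tilings in the mean after many substitutions. If the tiles of $y,y'$ at $p$ are $ga,g'a$, put $\Delta(y,y';p)=\min(1,\max_{q\in a}|gq-g'q|)$. If their types differ, put $\Delta=1$. Let
$$d_n(y,y';U)=\int_U\Delta(\phi^ny,\phi^ny';\lambda^np)\,dp.$$

Given a sequence $n_i\to\infty$, say that $y\sim_Uy'$ if there are vectors $t_i\to0$ such that
$$d_{n_i+k}(y,y'+t_i;U)\to0\quad\text{for every }k\in\mathbb Z.\tag{3}$$
This is a local equivalence, property c) following by a diagonal argument. We call it a "mean equivalence".

Close tiles have close children. So if $U$ is a ball and (3) holds for $k=0$, it holds for all $k\ge0$. It then holds for all $k$ once we add to $n_i$ a sequence tending slowly to infinity.

We will show that $W\cap V_*=0$. The method, passing by Fourier transform to an invariant mean, goes back to Margulis [Mar].

**Lemma 7.** Let $J\subset GL_N(\mathbb Q)$ be finitely generated, with connected semisimple Zariski closure. Every $J$-invariant finitely additive probability on $\mathbb Q^N$ is carried by the fixed vectors.

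*Proof.* Otherwise, by complete reducibility, there is such a probability on $E\setminus\{0\}$, for some nontrivial summand $E$ irreducible over $\mathbb Q$. The image of $J$ in $GL(E)$ is infinite and has entries in some $\mathbb Z[1/n]$. It is therefore unbounded on an irreducible summand $E'$ of $E\otimes k$, where $k$ is $\mathbb R$ or some $\mathbb Q_p$.

The projection $E\to E'$ is injective, so we obtain a $J$-invariant probability measure on the projective space of $E'$. Furstenberg's lemma [Zim, Corollary 3.2.2] says that the stabilizer in $PGL(E')$ of such a measure is compact, or else has a subgroup of finite index preserving a proper nonzero subspace. The first is impossible because $J$ is unbounded and has determinant 1. The second is impossible because subgroups of finite index in $J$ have the same Zariski closure as $J$. ∎

**Lemma 8.** For every mean equivalence, $W\cap V_*=0$.

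*Proof.* Write $u_q$ for the rotation $u$ performed about the point $q$. Let $I_a$ be the group of those $u\in\mathcal O$, trivial on $W^\perp$, such that $a\sim_Uu_qa$ for every ball $U\subset a$ with center $q$. Here $a$ stands for any tiling containing that prototile.

We have $u_e^{-1}I_au_e\subset I_{a_e}$. By i), the closures of the $I_a$ all have the same dimension and number of components, so for the closures these inclusions are equalities. By normal form, the closures all equal one normal subgroup $H$ of $K$.

**Step 1: $H^0$ is abelian.** Suppose not. Then $I_o$ meets the nontrivial semisimple group $[H^0,H^0]$ in a dense subgroup. This contains a finitely generated dense subgroup $J$, because the topologically generating pairs in a compact connected semisimple group form a nonempty open set.

By Lemma 3, the rational span $E$ of the matrices in $J$ is finite dimensional. The Zariski closure of $J$ acting on $E$ is semisimple, since this is true of each Galois conjugate of $J$. Passing to finite index, we assume that this closure is connected. Fix $u_0\in J$ and a small $v\in W$ with $u_0v\ne v$.

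Choose $r$ so that each tile contains the ball of radius $4r$ about its control point. Fix a ball $U\Subset o$. Let $f_i$ be the indicator of the set of $p\in U$ for which $\lambda^{n_i}p$ lies within $r$ of a control point of $\phi^{n_i}(o)$. Then $\|f_i\|_2\ge c$ for large $i$. Let $\sigma_i$ be the probability measure with density $|\hat f_i|^2/\|f_i\|_2^2$.

For $u\in J$, the rotation of $f_i$ by $u$ differs from a translate of $f_i$ by $o(1)$ in $L^2$. Hence
$$\|u\sigma_i-\sigma_i\|\to0.\tag{4}$$
By Lemma 5a), there are $v_i\to v$ with $\|f_i(\cdot-v_i)-f_i\|_2^2\le C|v|+o(1)$. With (4) this gives, for each $u\in J$,
$$\int\operatorname{dist}(\xi\cdot uv_i,\mathbb Z)^2\,d\sigma_i(\xi)\le C|v|+o(1).\tag{5}$$
A translation $t$ of length $2r\lambda^{-n_i}$ moves the support of $f_i$ off itself, up to a null set, so $\int\cos(2\pi\xi\cdot t)\,d\sigma_i=0$. Taking $t$ parallel to $u_0v_i-v_i$ gives
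$$\sigma_i\{\xi:|\xi\cdot(u_0v_i-v_i)|\le2\}\le\tfrac12+o(1).\tag{6}$$

Choose a basis of $E$ from $J$. Define $\ell_\xi\in E^*$ by letting $\ell_\xi(u)$ be the integer nearest to $\xi\cdot uv_i$, for $u$ in the basis. Any fixed $u\in J$ is a rational combination of the basis. So by (5), the same description of $\ell_\xi(u)$ is valid outside a set of measure $O_u(|v|)+o(1)$.

Consequently, for fixed $u$ we have $\ell_{u\xi}=\ell_\xi(u^{-1}\,\cdot)$ outside such a set. By (4), the law of $\ell_\xi$ is $u$-invariant up to an error $O_u(|v|)+o(1)$. By (6), up to such an error it gives mass at least $1/2$ to the functionals with $\ell(u_0)\ne\ell(1)$, which are not fixed by $J$. Let $i\to\infty$, and then let $v\to0$ along its line. A weak-* cluster point of these laws contradicts Lemma 7.

**Step 2.** Suppose that $0\ne v\in W\cap V_*$. Take $y\in Y_0$, a line parallel to $v$, and $\rho,\delta$ as in Lemma 5, with $\delta<1$.

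Let $p,p'$ be points of the line with $y-p$ and $y-p'$ in one $(\rho,\delta)$-cell. These two tilings are equivalent by Lemma 5a). So by Lemma 5b), there is a motion $g$, displacing every point by a vector of $W$, which carries each tile of $y$ containing $p$ to a tile of $y$ meeting $B(p',1)$.

Let such a tile have type $a$ and orientation $\alpha$, let $U$ be a ball in it with center $q$, and put $u=\operatorname{rot}g$. We have $y=gy$ on $gU$. Translating by $q-gq\in W$ and using Lemma 5a), we get $y\sim_Uu_qy$. Thus $\alpha^{-1}u\alpha\in I_a$, and so $u\in H$.

It follows that the orientations of the tiles meeting the line lie in a bounded number of cosets of $H$. Touching tiles have $\alpha^{-1}\alpha'$ in a finite set, and the line is connected. So there is a finite set $D\subset K$, independent of $y$ and of the line, such that $\alpha^{-1}\alpha'\in DH$ for any two tiles meeting the line.

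By (2), $S$ is covered by finitely many sets $\operatorname{Stab}_K(\nu)\,kH$ with $\nu\cdot v\ne0$. These sets are closed, so they cover $K$, and one of them has interior. For that $\nu$, the Lie algebra of $K$ is the sum of those of $\operatorname{Stab}_K(\nu)$ and $H$. By Step 1 the latter is an abelian ideal, hence central. So $[K,K]$ fixes $\nu$, and $\nu\perp V_*$. This contradicts $\nu\cdot v\ne0$. ∎

We need a version that is uniform in the sequence $(n_i)$.

**Lemma 9.** There are $\rho,\delta$ such that, for every mean equivalence, if $y\sim_{B_\rho}h^{\pm1}y$ with $h$ $\delta$-small, then $hq-q\perp V_*(y)$ for all $q$.

*Proof.* The operators $(uu')^{-1}-(u'u)^{-1}$, $u,u'\in S_n$, have range in $V_*$. For large $n$ their common kernel is $V_*^\perp$. Choose $R$ so that $B_R$ contains a supertile of $y^*$ of type $o$ and level $2n$, say of orientation $\alpha$. By Lemma 4, it suffices to prove that $y^*\sim_{B_R}y^*+s$ implies $s\perp V_*$, for $|s|$ below a bound independent of the equivalence.

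Restricting this relation to the tiles of the supertile gives $o\sim o+u^{-1}\alpha^{-1}s$ on a fixed ball, for every $u\in S_{2n}$. If $s\not\perp V_*$, the difference of two of these vectors is a nonzero $s'\in V_*$, with $|s'|\le2|s|$ and $o\sim_Uo+s'$ on a smaller fixed ball $U$.

Suppose there are such vectors $s'_j\to0$, each for its own mean equivalence, with $s'_j/|s'_j|\to v$. Choose $N_j\ge j$ and $|t_j|\le|s'_j|/j$ so that
$$d_{N_j+k}(o,o+s'_j+t_j;U)\le|s'_j|/j\qquad(|k|\le j).$$
For small $r$, the vector $rv$ is a limit of integer multiples of $s'_j+t_j$, with multipliers at most $1/|s'_j|$. The accumulated errors are at most $1/j$. So $v\in W\cap V_*$ for the mean equivalence defined by $(N_j)$, contrary to Lemma 8. ∎

**Proof of Theorems 3 and 4 for $V_*$.** By Lusin's theorem there are compact sets, of measure tending to 1, on which the tile of $\tau x$ at the origin depends continuously on $x$. Let $x$ be generic for these, and put $y=\tau x$. As in [HRS], we match the scales of the two hierarchies by choosing $N(n)$ with
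$$\kappa_n=\lambda_X^{N(n)}/\lambda^n\in[1,\lambda_X).$$
Put $\Theta_n=\Theta(x_{N(n)},y_n)$. Apply Lemma 6 to $x_{N(n)},y_n,\kappa_n$, with the $\rho,\delta$ of Lemma 9, to get $p_n,t_n,h_n$.

For $q\in\lambda^nB(p_n,\rho)$, the tilings $x-q$ and $x-q-\lambda^nt_n$ agree on a ball of radius $\lambda^n\rho$. Genericity and uniform continuity on the Lusin sets therefore give
$$d_n(y_n,h_n^{-1}y_n;B(p_n,\rho))=d_n(y_n,y_n-t_n;B(p_n,\rho))\to0.$$

By ii), any subsequence has a further subsequence along which, after a convergent sequence of motions, the $y_n$ agree on a large fixed ball, $p_n$ and $h_n$ converge, and $\operatorname{rot}h_n$ is constant. The last is possible because $\operatorname{rot}h_n$ is the relative orientation of two tiles in that ball. Then $h_n^{-1}$ differs from its limit by a translation tending to zero, so Lemma 9 applies to the limit. By Lemma 6c),
$$\operatorname{dist}(\kappa_n\Theta_n,\Sigma)\to0.$$

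Since $\|\Theta_n\|=1$, the sequence $\kappa_n$ has finitely many limit points. Hence $\log\lambda_X/\log\lambda$ is rational, which is Theorem 3.

Also $\|\Theta_n-A_n\|\to0$ for some $A_n$ in a fixed finite set. Now $\Theta_n=u_n^{-1}\Theta_{n+1}u'_n$, where $u_n\in\mathcal O_Y$ and $u'_n\in\mathcal O_X$ lie in finite sets. It follows that $A_n=u_n^{-1}A_{n+1}u'_n$ for large $n$. So $\|\Theta_n-A_n\|$ is eventually constant, and hence eventually zero. This places $\Theta_0=\Theta(x,\tau x)$ in a fixed countable set. ∎

## 5. The Abelian Part

Now let $V=V_w$. Lemma 7 has no analogue for an abelian group. Instead we use the fact that orientations perform a random walk as one descends the hierarchy. The group $w(\mathcal O)$ is infinite, finitely generated, and algebraic by Lemma 3. Fix a surjection $\chi:w(\mathcal O)\to\mathbb Z^d$ with finite kernel.

For $k\in\mathbb Z$, let $a_k(p)$ and $\alpha_k(p)$ be the type and orientation of the tile of $y_{-k}$ at $\lambda^kp$. Solving the Poisson equation for the Markov chain of types, we find $\beta\in\mathbb R^d$ and $f:\mathcal A\to\mathbb R^d$ such that the functions
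$$M_k(p)=\chi\big(w(\alpha(y)^{-1}\alpha_k(p))\big)-k\beta+f(a_k(p))$$
have bounded differences $M_{k+1}-M_k$, of mean zero on each tile of $\lambda^{-k}y_{-k}$. By ii), $M_k$ varies by $O(1)$ over distances $O(\lambda^{-k})$.

Let $Q$ be a cube of side $r$ comparable to $\lambda^{-k}$. Let $\psi$ vanish off $Q$, and on $Q$ be bounded by 1 with Lipschitz constant $1/r$. Treating separately the tiles inside $Q$ and those meeting its boundary gives
$$\Big|\int(M_{i+1}-M_i)\psi\Big|\le C\lambda^{k-i}\operatorname{vol}Q\qquad(i\ge k).$$
So $\Phi_y(\psi)=\lim_i\int M_i\psi$ exists, and
$$\Big|\Phi_y(\psi)-M_k(p)\int\psi\Big|\le C\operatorname{vol}Q\qquad(p\in Q).\tag{7}$$

Thus $\Phi_y$ is a distribution with well defined averages over cubes. Its averages over the dyadic subcubes containing a random point form a martingale with bounded increments. We measure the oscillation of a distribution $F$ of this kind by
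$$\operatorname{osc}(F;q,r)=\sup_\psi\big|F\big(r^{-m}\psi((\cdot-q)/r)\big)\big|,$$
where $\psi$ runs over the 1-Lipschitz functions of mean zero supported in the unit ball. Replacing $\Phi_y$ by its averages on a grid of side $r'\le r$ changes each of these pairings by $O(r'/r)$. To see this, apply (7) on each grid cube to the test function minus its mean.

Say that $y\sim_Uy'$ if $\Phi_y-\Phi_{y'}$ is constant on $U$. This is a local equivalence. We claim that its space $W$ satisfies
$$W\perp V_w.\tag{8}$$
For $v\in W(y)$, the constant $\Phi_y(\cdot+v)-\Phi_y$ is additive in $v$. It is bounded, by (7) for cubes of side $|v|$, so it vanishes. By (7) for unit cubes, $M_0$ then varies by $O(1)$ along any line parallel to $v$. If $0\ne v\in W\cap V_w$, then in (2) we have $w(\alpha)\pi\nu'=\pi\nu\ne0$, so $w(\alpha)$ lies in a finite set. Hence $\chi\circ w$ is bounded on the semigroup $S$, and so vanishes on it. This is impossible because $S$ generates $\mathcal O$, and (8) follows.

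In the next lemma, $\Phi_x$ is built in the same way from any homomorphism $\mathcal O_X\to\mathbb R^d$.

**Lemma 10.** There are $R,c,C$ and a finite set $\Sigma$ as in Lemma 6 with the following property. Let $x\in X$, $y\in Y$, $\kappa\in[1,\lambda_X]$, and suppose $\eta=\operatorname{dist}(\kappa\Theta(x,y),\Sigma)>0$. Let $(Z_i)$ be the dyadic martingale of $F=\Phi_x(\cdot/\kappa)-\Phi_y$ on a cube centered at 0 with side in $[2R,2\lambda R]$. Then
$$\mathbb E|Z_L-Z_0|\ge c\qquad\text{for all }L\ge C(1+\log^+(1/\eta)).$$

*Proof.* Take $\rho,\delta$ from Lemma 5. Consider the pairs $(y',h')$ with $h'$ $\delta$-small, $h'(0)\perp W(y')$ and $|h'(0)|\ge\delta/(2\lambda)$. They form a compact set. On it, the lower semicontinuous function $\operatorname{osc}(\Phi_{y'}-\Phi_{h'^{-1}y'};0,\rho)$ is positive by Lemma 5b), and so is bounded below.

Apply Lemma 6, with $\rho+1$ and $\delta/2$, to get $p,t,h$. Let $D(q)$ be the component of $hq-q$ orthogonal to $W(y)$, and let $\epsilon=\sup_{B(p,1)}|D|$. By (8), $c\eta\le\epsilon\le\delta$. Since $D$ is affine, $|D|\ge\epsilon/2$ on a ball $B'\subset B(p,1)$ of radius $1/4$. Choose $k\ge0$ with $\delta/\lambda<\lambda^k\epsilon\le\delta$, and put $r=\rho\lambda^{-k}$.

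For $q\in B'$, follow $h$ by the translation in $W(y)$ that reduces its displacement at $q$ to $D(q)$. This changes $\Phi_{h^{-1}y}$ at most by a constant. Magnifying about $q$ by $\lambda^k$ gives a pair in our compact set. Hence
$$\operatorname{osc}(\Phi_y-\Phi_{h^{-1}y};q,r)\ge c.$$

By Lemma 6a) and b), $\Phi_y-\Phi_{h^{-1}y}$ equals $F(\cdot+t)-F$ on $B(p,\rho+1)$, up to a constant. So $\operatorname{osc}(F;q,r)+\operatorname{osc}(F;q+t,r)\ge c$. For $L$ as stated, $2^{-L}/r$ is small enough that we may replace $F$ here by $Z_L$, at the cost of halving $c$. The averages of $|Z_L-Z_0|$ over $B(q,r)$ and $B(q+t,r)$ therefore have sum at least $c$. Now integrate over $q\in B'$. ∎

A martingale with bounded steps, and variance bounded below, is polynomially unlikely to be at a given place at a given time [GPZ, ArZ]. We need a variant that allows long pauses near a sparse set.

**Lemma 11.** For each $b\ge1$ there are $C,\gamma>0$ with the following property. Let $(Z_i,\mathcal F_i)$ be a martingale in $\mathbb R^d$ with steps bounded by $b$. Suppose that for $0\le i\le T$ there are $\mathcal F_i$-measurable integers $1\le L_i\le L$ such that:

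a) $\mathbb E(|Z_{i+L_i}-Z_i|\mid\mathcal F_i)\ge1/b$;

b) for each $l\ge b$ there is a fixed set $P_l$, with at most $b$ points in any ball of radius $l^4$, such that $L_i\ge l$ implies $\operatorname{dist}(Z_i,P_l)\le b$.

Then $\mathbb P(|Z_T|\le b)\le CL^CT^{-\gamma}$.

*Proof.* Put $B=2L^3$. We first show that, for $i+B\le T$,
$$\mathbb E(|Z_{i+B}-Z_i|^2\mid\mathcal F_i)\ge c_0B,\tag{9}$$
where $c_0>0$ depends only on $b$.

Starting from $i$, cut time into consecutive intervals, the one beginning at $j$ having length $L_j$. Consider those that begin before $i+L^3$. For $l$ a large power of 2, say that an interval has class $l$ if its length lies in $[l,2l)$.

During a block of $l^3$ consecutive times, $Z$ can come within $b$ of at most $b$ points of $P_l$, and these points are known at the start of the block. For each such point $z$, the process $(1+|Z-z|^2)^{1/2}$ is a submartingale. Over an interval beginning within $b$ of $z$, with increment $\xi$, it gains in expectation at least $c\,\mathbb E\min(|\xi|,|\xi|^2)$, which is bounded below by a). Its total expected gain over $l^3+2l$ steps is $O(l^{3/2})$.

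So the intervals of class $l$ beginning in the block have expected total length $O(l^{5/2})$. Sum over the blocks and over all classes $l\ge l_0$. For a suitable $l_0=l_0(b)$ the result is at most $L^3/2$. The expected number of intervals is therefore at least $L^3/(2l_0)$. Each contributes at least $b^{-2}$ to the variance, and (9) follows.

Now put $Y_k=Z_{T-kB}/\sqrt B$, a martingale as $k$ decreases. Its steps are at most $b\sqrt B$, and have conditional variance $v\in[c_0,b^2]$. Let
$$A=12b^2,\qquad\gamma=\frac{c_0}{2A},\qquad D_k=Ak+|Y_k|^2,\qquad s=\frac{|Y_k|^2}{D_k}.$$
For $k\ge k_0$, where $k_0$ is a large multiple of $B$, Taylor's formula gives
$$\mathbb E\big(D_{k-1}^{-1-\gamma}\mid\mathcal F_{T-kB}\big)\le D_k^{-1-\gamma}\Big(1+\frac{(1+\gamma)A+(12s-1)v+O(\sqrt{B/k})}{D_k}\Big).$$
The numerator is at most $A(1+s)$, while $1/k=A/((1-s)D_k)\ge A(1+s)/D_k$. Hence $kD_k^{-1-\gamma}$ is a supermartingale as $k$ decreases from $\lfloor T/B\rfloor$ to $k_0$.

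Its initial value is at most $\lfloor T/B\rfloor^{-\gamma}$. If $|Z_T|\le b$, its final value is at least $cB^{-C}$. Markov's inequality finishes the proof, the case $T<k_0B$ being trivial. ∎

We deduce that two tilings cannot often have nearly equal orientations unless they have extremely close ones.

**Lemma 12.** There are integers $C_1,\ell_0$ such that the following holds for all $y,y'\in Y$, all $\ell\ge\ell_0$, and every cube $Q$ of side $2^T$ with $T\ge\ell^{C_1}$. The proportion of $p\in Q$ satisfying
$$e^{-\ell-1}<\|\Theta(y'-p,y-p)-\pi\|\le e^{-\ell}\tag{10}$$
is at most $\ell^{-2}$.

*Proof.* Subdividing $Q$, we may take $T=\ell^{C_1}$. Suppose that $p_*$ satisfies (10), with norm $\epsilon$. At any level of the hierarchies, the orientations of tiles of $y$ and $y'$ are $\alpha(y-p_*)u$ and $\alpha(y'-p_*)u'$, with $u,u'\in\mathcal O$. The corresponding $\Theta$ satisfies
$$\|\Theta-z\pi\|=\epsilon,\qquad z=w(u')/w(u).$$

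Let $(Z_i)$ be the dyadic martingale of $\Phi_{y'}-\Phi_y$ on $Q$. For a subcube of generation $i$, take the level $n$ at which its side lies in $[2R\lambda^n,2R\lambda^{n+1})$. Let $\Theta_i,z_i$ be the above quantities at its center and at that level. By (7), after adding a constant to $Z$, we have $Z_i=\chi(z_i)+O(1)$. In particular $z_i$ has word length $O(T)$ for $i\le T$.

At a point satisfying (10), the value of $z$ at level 0 has $|z-1|\le2e^{-\ell}$. For large $\ell$, (1) forces $z=1$. So $|Z_T|\le b$ at all such points, for a constant $b$.

Lemma 10, with $X=Y$ and $\kappa=1$, gives hypothesis a) of Lemma 11 with
$$L_i=\big\lceil C\big(1+\log^+(1/\operatorname{dist}(\Theta_i,\Sigma))\big)\big\rceil.$$
The elements of $\Sigma$ not of the form $\zeta\pi$, $|\zeta|=1$, stay a fixed distance from $\Theta_i$ when $\ell$ is large. For the others, $\zeta$ is algebraic. By (1), either $z_i=\zeta$ or $|z_i-\zeta|\ge T^{-C}\ge2\epsilon$. In both cases
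$$\|\Theta_i-\zeta\pi\|\ge\max(\epsilon,|z_i-\zeta|/2).$$
So $L_i\le C\ell$. Moreover, for $l$ large, $L_i\ge l$ implies $|z_i-\zeta|\le e^{-cl}$ for one of the finitely many $\zeta$.

Let $P_l$ consist of the points $\chi(z)$, for $z\in w(\mathcal O)$ within $e^{-cl}$ of some $\zeta$. By (1), the distinct points belonging to one $\zeta$ are separated by a distance exponential in $l$. This gives hypothesis b), with a constant $b$ independent of $\ell$ and $C_1$.

Lemma 11 bounds the proportion by $C\ell^{C-\gamma C_1}$. Choose $C_1$, and then $\ell_0$, sufficiently large. ∎

**Proof of Theorem 4 for $V_w$.** We may assume $\sum_{\ell\ge\ell_0}\ell^{-2}<1/2$. Choose a compact set $D$ with $\mu(D)>0.9$ on which $\alpha(\tau x)$ is continuous. Let $x,x'$ be generic, let $k\in K_X$ be near 1, and let $\epsilon>0$ be small.

The supertile of $x$ of level $N$ at the origin contains a cube $Q$ of side $2^T\ge c\lambda_X^N$, at distance at least $c\lambda_X^N$ from its boundary. Since $S_X$ is dense in $K_X$, some motion $g$ with $\|\operatorname{rot}g-k\|<\epsilon$ carries this supertile to a supertile of $x'$ within distance $C_\epsilon\lambda_X^N$ of the origin.

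For large $N$, more than half the points $p\in Q$ have both $x-p$ and $x'-gp$ in $D$. These two tilings are close. So for $y=\tau x$ and $y'=g^{-1}\tau x'$, the norm in (10) is at most $e^{-\ell_0}$ at these points. By Lemma 12, it is at most $\exp(-N^c)$ at one of them. At that point,
$$\Big\|\pi(\operatorname{rot}g)^{-1}-\frac{w(\alpha(\tau x-p))}{w(\alpha(\tau x'-gp))}\,\pi\Big\|\le\exp(-N^c).\tag{11}$$

Letting $N\to\infty$ and then $\epsilon\to0$, we see that $\pi k^{-1}$ is a scalar multiple of $\pi$. Since $K_X$ is connected, there is a character $\omega$ with $\pi k=\omega(k)\pi$ for all $k\in K_X$. Thus
$$\Theta(x,\tau x)=\theta(x)\pi,\qquad\theta(x)=\omega(\alpha(x))/w(\alpha(\tau x)).$$

By Lemma 3, $\Gamma=\omega(\mathcal O_X)w(\mathcal O_Y)$ is a finitely generated group of algebraic numbers. Going up and down the two hierarchies shows that $\theta(x-p)/\theta(x)$ lies in $\Gamma$ and has word length $O(\log(2+|p|))$.

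Inequality (11) says that $|\theta(x-p)-\theta(x'-gp)|\le\exp(-N^c)$. So, for all large $N$, the number $\theta(x)/\theta(x')$ lies within $\exp(-N^c)$ of an element $z_N\in\Gamma$ of word length $O(N)$. By (1), $z_N=z_{N+1}$ for large $N$. Hence $\theta(x)\in\theta(x')\Gamma$, a countable set. ∎

**Proof of Theorem 3 for $V_w$.** Extend $\chi$ to a homomorphism $\Gamma\to\mathbb R^d$, and build $\Phi_x$ from $\chi\circ\omega$. Let $(Z_i)$ be the dyadic martingale of $\Phi_x-\Phi_{\tau x}$ on the cube of side $2^T$ centered at 0. By (7), after adding a constant,
$$Z_T(p)=\chi\big(\theta(x-p)/\theta(x')\big)+O(1).$$
By the ergodic theorem, there is $b$ with $\mathbb P(|Z_T|\le b)\ge1/2$ for all large $T$.

Suppose that $\log\lambda_X/\log\lambda$ is irrational. Then the numbers $\kappa_n$ of §4 stay a fixed distance from the norms of the elements of $\Sigma$, for a set of $n\in\mathbb Z$ with bounded gaps. At those levels Lemma 10 applies with $\eta$ bounded below.

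For $i\le j\le k$ we have, conditionally on $\mathcal F_i$, $\mathbb E|Z_k-Z_j|\le2\mathbb E|Z_k-Z_i|$. So hypothesis a) of Lemma 11 holds with a constant $L_i=L$, after enlarging $b$. Hypothesis b) is vacuous once $b>L$. Thus $\mathbb P(|Z_T|\le b)\to0$, a contradiction. ∎

This completes the proofs of Theorems 3 and 4.

## 6. Invariance of the Group

In the next lemma $X$ need not be refined.

**Lemma 13.** Let $\theta$ be a measurable function on $X_0$ with countably many values. Suppose that $K_X$ is connected, or that $\theta$ is $K_X$-invariant. Then for almost every $x$, the group $\mathcal O(x)$ is generated by the rotations $\alpha(x-p')\alpha(x-p)^{-1}$ with $\theta(x-p)=\theta(x-p')$.

*Proof.* By Lusin's theorem there are a set $D$ with $\mu(D)>0.9$, and $\rho,\epsilon>0$, such that two tilings in $D$ have the same $\theta$ whenever they agree on $B_\rho$ after a rotation within $\epsilon$ of 1. If $\theta$ is $K_X$-invariant, we apply Lusin's theorem to the law of $\alpha(x)^{-1}x$ instead, and then the rotation is unrestricted.

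Choose $n$ so that $S_n$ generates $\mathcal O_X$. In the connected case, require also that any two elements of $S_n$ are joined within $S_n$ by steps shorter than $\epsilon$. This is possible because $S$ is dense. In either case $\mathcal O_X$ is generated by those $u'u^{-1}$, $u,u'\in S_n$, that satisfy the restriction on the rotation.

A generic $x$ has a supertile of type $o$ and level $N+n$ within distance $C\lambda_X^N$ of the origin, say of orientation $\alpha$. This contains supertiles of type $o$ and level $N$ in all the orientations $\alpha u$, $u\in S_n$. For large $N$, any two of these contain corresponding points $p,p'$, farther than $\rho$ from their boundaries, with $x-p$ and $x-p'$ in $D$. So we obtain all the generators $\alpha u'u^{-1}\alpha^{-1}$ of $\mathcal O(x)$. ∎

**Proof of Theorem 1.** We use the unrefined systems. For $k\in K_X$, both $\tau x$ and $k\tau x=\tau(kx)$ lie in $Y_0$ almost surely, by Lemma 2b). Hence $K_X\subset K_Y$.

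So $\theta(x)=\alpha(\tau x)^{-1}\alpha(x)$ lies in $K_Y$, and $\theta$ is $K_X$-invariant. The action of $K_Y$ on $V_+$ has finite kernel, so $\theta$ has countably many values by Theorem 4. If $\theta(x-p)=\theta(x-p')$, then
$$\alpha(x-p')\alpha(x-p)^{-1}=\alpha(\tau x-p')\alpha(\tau x-p)^{-1}.\tag{12}$$
The right side lies in $\mathcal O(\tau x)$ by Lemma 2a). Lemma 13 gives $\mathcal O(x)\subset\mathcal O(\tau x)$. For an isomorphism, apply this also to $\tau^{-1}$. ∎

**Proof of Theorem 2.** Refine both systems, and apply Lemma 13 to $\theta(x)=\pi_+\alpha(\tau x)^{-1}\alpha(x)$. Now (12) holds on $V_+=V_+^Y$. So each element of $\mathcal O^0(x)$ preserves $V_+^Y$, and agrees there with an element of $\mathcal O^0(\tau x)$. When $V_+^Y=\mathbb R^m$, this is the statement about factor maps.

In general it shows that $K_X$ preserves $V_+^Y$. Suppose that $K_X$ fixes a nonzero $v\in V_+^Y$. Then $\alpha(\tau x)^{-1}v=\theta(x)v$ takes countably many values. But $\alpha(\tau x)$ is Haar distributed on the connected group $K_Y$, which does not fix $v$. This contradiction shows that $V_+^Y\subset V_+^X$.

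For an isomorphism, symmetry gives $V_+^X=V_+^Y$. The two groups then have the same restriction to this space, and both are trivial on its complement. ∎

## 7. Examples and Analysis of the Invariant

The $(p,q)$-pinwheel has stretching factor $\sqrt{p^2+q^2}$. Identifying $SO(2)$ with the unit circle, its group is generated by $i$ and $(q+ip)/(q-ip)$ [HRS].

**Corollary 1.** For coprime integers $0<p<q$, the translation actions of the $(p,q)$-pinwheel systems are pairwise not measurably isomorphic.

*Proof.* Write $q+ip=(1+i)^\varepsilon\beta$, where $\varepsilon\in\{0,1\}$ and $\beta\in\mathbb Z[i]$ has odd norm $N>1$ and is coprime to $\bar\beta$. The group is dense, so it is an invariant by Theorem 2. Modulo $\langle i\rangle$ it is infinite cyclic, generated by $\beta/\bar\beta$. By unique factorization it determines $\beta$ up to units and conjugation.

The numbers $N$ and $2N$ have no common power, so Theorem 3 determines $\varepsilon$. Together these data determine $(p,q)$. ∎

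Both invariants are needed. The $(1,2)$ and $(3,4)$ systems have stretching factors $\sqrt5$ and 5, and are separated by their groups. The $(1,2)$ and $(1,3)$ systems are separated by their stretching factors. Their groups, described as distinct in §4 of the arXiv version of [RaS], in fact coincide, since $\arctan\frac12+\arctan\frac13=\pi/4$.

**Corollary 2.** Neither the quaquaversal system nor the dite & kart system is a measurable factor of the other, even as a translation action.

*Proof.* By [RaS, §4], their groups are $G(6,4)$ and $G(10,4)$, where $G(p,q)$ is generated by rotations of orders $p$ and $q$ about perpendicular axes. Both are dense in $SO(3)$. By [RaS, Theorem 4], the finite orders of their elements are the divisors of 6 or 4, and of 10 or 4, respectively. So only the first has an element of order 3, and only the second has one of order 5. Now apply Theorem 2. ∎

Simple examples mark the limits of the theorems. Let $X$ consist of the grid tilings by parallel marked unit squares. Let $Y$ be obtained by cutting each square along its diagonals into four triangles of one type. Both are substitution tiling systems with $\lambda=2$, and their groups are $\{1\}$ and $\mathbb Z_4$.

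Cutting is a Euclidean factor map, so the inclusion in Theorem 1 can be strict. It restricts to a translational isomorphism between the tori $X_0$ and $Y_0$, so Theorem 2 is false for $\mathcal O$. Finally, $X$ is also generated by a substitution with $\lambda=3$, so Theorem 3 needs an infinite group.

## 8. Conclusion

We have shown that the relative orientation group is determined by the measure preserving action of the Euclidean group, and that its subgroup $\mathcal O^0$ is determined by the translations alone.

The invariant therefore passes to any system measurably isomorphic to a substitution tiling system, such as the systems defined by matching rules in [Moz, G-S]. The concluding section of [HRS] asks whether the results of that paper extend to such systems. For the orientation group they do. We make no claim that a measurable isomorphism is a sliding block code: Theorem 4 controls the orientations of tiles, not their positions. Our proofs use polyhedral tiles in Lemma 1 and in (2), and finite local complexity throughout.

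## References

[ArZ] S.N. Armstrong and O. Zeitouni, Local asymptotics for controlled martingales, arXiv:1402.2402.

[Bak] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[Cab] C. Cabezas, Homomorphisms between multidimensional constant-shape substitutions, arXiv:2106.10504.

[CoD] M.I. Cortez and F. Durand, Self-similar tiling systems, topological factors and stretching factors, arXiv:0712.4334.

[G-S] C. Goodman-Strauss, Matching rules and substitution tilings, *Annals of Math.* 147 (1998), 181–223.

[GPZ] O. Gurel-Gurevich, Y. Peres and O. Zeitouni, Localization for controlled random walks and martingales, *Electron. Commun. Probab.* 19 (2014), no. 24.

[HoP] B. Host and F. Parreau, Homomorphismes entre systèmes dynamiques définis par substitutions, *Ergodic Theory Dynam. Systems* 9 (1989), 469–477.

[HRS] C. Holton, C. Radin and L. Sadun, Conjugacies for tiling dynamical systems, *Commun. Math. Phys.* 254 (2005), 343–359; arXiv:math/0307259.

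[KeS] R. Kenyon and B. Solomyak, On the characterization of expansion maps for self-affine tilings, *Discrete Comput. Geom.* 43 (2010), 577–593.

[Mar] G.A. Margulis, Finitely-additive invariant measures on Euclidean spaces, *Ergodic Theory Dynam. Systems* 2 (1982), 383–396.

[Moz] S. Mozes, Tilings, substitution systems and dynamical systems generated by them, *J. d'Analyse Math.* 53 (1989), 139–186.

[ORS] N. Ormes, C. Radin and L. Sadun, A homeomorphism invariant for substitution tiling spaces, arXiv:math/0008171.

[Ra1] C. Radin, The pinwheel tilings of the plane, *Annals of Math.* 139 (1994), 661–702.

[Ra2] C. Radin, Space tilings and substitutions, *Geometriae Dedicata* 55 (1995), 257–264.

[RaS] C. Radin and L. Sadun, An algebraic invariant for substitution tiling systems, *Geometriae Dedicata* 73 (1998), 21–37; arXiv:math/9712264.

[Zim] R.J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
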